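\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newcommand{\x}{{\mathbf x}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\noi}{\medskip\noindent}

\begin{document}

\begin{center}
{\bf\Large Convergence of the Amplitude-normalized Imaginary-time Evolution Method to Stable and Unstable Solitary Waves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent Summary:

Yang and Lakoba showed that their accelerated imaginary-time evolution method with power normalization finds a nodeless solitary wave only if the wave is stable. They left open the convergence of their second method, which normalizes the amplitude. Here this second method is proved to converge, locally and geometrically, to every ground state of the power-law nonlinear Schr\"odinger equation in one, two and three dimensions, stable or not, when the acceleration operator is $\mu-\nabla^2$. For general nonlinearities and potentials in one dimension, an explicit necessary and sufficient condition is derived for convergence with all acceleration operators. In two and three dimensions, no wave has this property. It is also shown that the method fails at certain stable waves, and that for the cubic soliton it is faster than both the power-normalized method and the Petviashvili method.

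\section{Introduction}

Imaginary-time evolution is a standard way to compute solitary waves. One takes a step of a parabolic flow, rescales the result, and repeats \cite{GP,BD}. Yang and Lakoba \cite{YL} introduced two preconditioned schemes of this type. The first, called the AITEM, restores a prescribed power $P=\int u^2d\x$ after each step. The second, called the AITEM(A.N.), restores a prescribed amplitude $A=\max|u|$.

The main theorem of \cite{YL} describes the linearized AITEM. Let $\mu$ be the propagation constant, and let $p(L_1)$ be the number of positive eigenvalues of the linearization operator. Apart from degenerate cases, the AITEM converges for small time steps exactly when $p(L_1)=0$, or when $p(L_1)=1$ and $P'(\mu)>0$. For nodeless waves these are the conditions of linear stability. Lakoba \cite{L11} extended this criterion to coupled equations. Nonlinear convergence theorems for related power-normalized schemes were later obtained in \cite{FJ,HP,FHT}. All of these results concern minimizers of the energy at fixed power. For the basic equation
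\begin{equation}\label{power}
\nabla^2u+|u|^{2q}u=\mu u,\qquad \x\in{\mathbb R}^N,
\end{equation}
the criterion of \cite{YL} requires $qN<2$. This excludes the cubic equation in both two and three dimensions.

Unstable waves can be reached by other schemes, such as the Petviashvili method \cite{PS}, the squared-operator methods \cite{YL07}, and the gradient flow normalized in $L^{2q+2}$, recently analyzed on bounded domains in \cite{LWZ}. The theory of these schemes rests on a self-adjoint or variational structure. In the computations of \cite{YL}, the AITEM(A.N.) was faster than the AITEM and the Petviashvili method, and it converged in a case where $P'(\mu)=0$. Its convergence conditions were left there as an open problem, and to our knowledge they have not been derived since. The difficulty is that the linearization of this scheme is not self-adjoint. Its eigenvalues can be complex, so counting positive eigenvalues does not decide convergence.

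In this paper, we develop a convergence theory for the AITEM(A.N.) in dimensions $N\le3$. The main result, Theorem \ref{T3}, removes the stability restriction for Eq.~(\ref{power}). With the acceleration operator $\mu-\nabla^2$, which is the optimal choice found in \cite{YL} for the AITEM, the method converges to the ground state for every $q$ at which a ground state exists. The ranges of $q>0$ compare as follows.
\begin{center}
\begin{tabular}{lccc}
 & $N=1$ & $N=2$ & $N=3$\\ \hline
AITEM converges \cite{YL} & $q<2$ & $q<1$ & $q<2/3$\\
AITEM(A.N.) converges (Theorem \ref{T3}) & all $q$ & all $q$ & $q<2$\\
ground state exists & all $q$ & all $q$ & $q<2$
\end{tabular}
\end{center}
Two further results hold for general nonlinearities and potentials. One is a divergence criterion in which the slope $A'(\mu)$ takes the place of $P'(\mu)$. The other determines when convergence is independent of the acceleration operator. As in \cite{YL}, our results are local and space is not discretized, but they apply to the nonlinear iteration itself.

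The paper is organized as follows. Sec.~2 describes the method and our assumptions. In Sec.~3, we reduce convergence to a spectral problem and derive the divergence criterion. In Sec.~4, we study the role of the acceleration operator. In Sec.~5, we prove the main theorem. Sec.~6 contains two examples, and Sec.~7 summarizes the results.

\section{Preliminaries on the method with amplitude normalization}

We consider real solitary waves $u\in H^2({\mathbb R}^N)$, $N\le 3$, of the equation
\begin{equation}\label{ODE}
L_{00}u=\mu u,\qquad L_{00}u\equiv\nabla^2u+f(u,\x),\qquad f(u,\x)=F(u^2,\x)u .
\end{equation}
We take $f_u$ to be bounded and H\"older continuous in $u$, uniformly in $\x$, on bounded sets of $u$. The $H^2$ norm is denoted by $\|\cdot\|$. It controls the maximum norm and the H\"older norm of exponent $1/2$. The $L^2$ inner product $\ip{\cdot}{\cdot}$ is linear in its first argument.

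An {\em acceleration operator} is a real, self-adjoint operator $M\ge{\rm const}>0$ such that $M+\nabla^2$ is bounded on $L^2$. The usual example is $M=c-\nabla^2$. The AITEM(A.N.) of \cite{YL} is
\begin{equation}\label{AN}
u_{n+1}=\frac{A\,\hat u_{n+1}}{\max|\hat u_{n+1}|},\qquad
\hat u_{n+1}=u_n+M^{-1}(L_{00}u_n-\mu_nu_n)\Delta t,
\end{equation}
where $\mu_n=\ip{L_{00}u_n}{M^{-1}u_n}/\ip{u_n}{M^{-1}u_n}$ and $\Delta t>0$. The linearization operator of Eq.~(\ref{ODE}) is $L_1=\nabla^2+f_u(u,\x)-\mu$. The following assumption is made throughout.

\begin{assumption}\label{A1}
(a) The essential spectrum of $L_1$ lies in $(-\infty,0)$. The kernel $Z$ of $L_1$ is spanned by the modes $\partial u/\partial x_j$, where $x_j$ runs over the coordinates on which $F$ does not depend.

(b) The wave has a single nondegenerate highest peak: $u(\x_0)=A$, and $A-|u(\x)|\ge c_0\min(1,|\x-\x_0|^2)$ for some $c_0>0$.
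\end{assumption}

Functions in $Z$ are orthogonal to $u$ and vanish at $\x_0$. Hence $L_1u_\mu=u$ has a solution $u_\mu$, unique modulo $Z$, and the slopes
\[
P'(\mu)=2\ip{u_\mu}{u},\qquad A'(\mu)=u_\mu(\x_0)
\]
are well defined. A {\em translate} of $u$ will mean a shift along the coordinates in Assumption \ref{A1}(a).

We say that the method {\em converges} if there are $C>0$ and $R'<1$ such that, for every $u_0$ sufficiently close to $u$,
\begin{equation}\label{conv}
\|u_n-u_\infty\|\le C(R')^n\|u_0-u\|
\end{equation}
for some translate $u_\infty$ of $u$. We say that it {\em diverges} if there are initial functions arbitrarily close to $u$ whose iterates leave a fixed neighborhood of the set of translates.

\begin{definition}
Operators $\cL$, $\Pi$ and $\cL_A$ on $H^2$ are given by
\begin{equation}\label{ops}
\cL w=M^{-1}\Big(L_1w-\frac{\ip{L_1w}{M^{-1}u}}{\ip{u}{M^{-1}u}}\,u\Big),\quad
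\Pi w=w-\frac{w(\x_0)}{A}\,u,\quad \cL_A=\cL\Pi .
\end{equation}
We set $S=\{w:\ip{w}{u}=0\}$ and $S_0=\{w\in S: Mw\perp Z\}$.
\end{definition}

Here $\cL$ is the operator that governs the AITEM in \cite{YL}. Note that $S=Z\oplus S_0$, and that $\cL$ and $\cL_A$ vanish on $Z$ and have their ranges in $S_0$. We denote by $\Sigma$ the spectrum of $\cL_A$ on the complexification of $S_0$.

\section{Convergence conditions of the method}

For the AITEM, the sign of $P'(\mu)$ separates convergence from divergence. The following theorem shows that for the AITEM(A.N.), the relevant slope is $A'(\mu)$.

\begin{theorem}\label{T1}
Define the convergence factor $R=\max_{\Lambda\in\Sigma}|1+\Lambda\Delta t|$.
\begin{enumerate}
\item If $R<1$, the AITEM(A.N.) converges, and (\ref{conv}) holds for every $R'\in(R,1)$. If $R>1$, it diverges. In particular, if $\Sigma$ lies in $\re\Lambda<0$, it converges for $\Delta t<\Delta t_{max}$ and diverges for $\Delta t>\Delta t_{max}$, where
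\begin{equation}\label{dtmax}
\Delta t_{max}=\min_{\Lambda\in\Sigma}\frac{-2\,\re\Lambda}{|\Lambda|^2}>0 .
\end{equation}
\item All points of $\Sigma$ with $\re\Lambda\ge0$ are isolated eigenvalues, and $0\in\Sigma$ if and only if $A'(\mu)=0$.
\item If $(-1)^{p(L_1)}A'(\mu)>0$, the method diverges for every $M$ and every $\Delta t$.
\end{enumerate}
\end{theorem}

\noi{\bf Proof} \ We first linearize the normalization step. Let $v,\tilde v$ be within a small distance $\epsilon$ of $u$. By Assumption \ref{A1}(b), $|v|$ and $|\tilde v|$ attain their maxima at points $\x,\tilde\x$ within $O(\epsilon^{1/2})$ of $\x_0$, and both functions are positive there. Since
\[
(v-\tilde v)(\tilde\x)\le\max|v|-\max|\tilde v|\le(v-\tilde v)(\x),
\]
the middle term equals $(v-\tilde v)(\x_0)+O(\epsilon^{1/4}\|v-\tilde v\|)$. The map $u_n\mapsto\hat u_{n+1}$ has a H\"older continuous derivative, equal to $1+\Delta t\,\cL$ at $u$. Hence the map $T:u_n\mapsto u_{n+1}$ satisfies, for some $\nu>0$,
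\begin{equation}\label{strict}
\|Tv-T\tilde v-T'(v-\tilde v)\|\le C\epsilon^\nu\|v-\tilde v\|,\qquad T'\equiv\Pi(1+\Delta t\,\cL).
\end{equation}
Write $H^2=Z\oplus Y$ with $Y={\rm span}\{u\}\oplus\Pi S_0$. Then $T'$ is the identity on $Z$, $T'u\in\Pi S_0$, and $T'\Pi=\Pi(1+\Delta t\,\cL_A)$. Since $\Pi$ is one-to-one on $S$, it follows that $Y$ is invariant and that the spectral radius of $T'$ on $Y$ is $R$. The passage to the nonlinear map now follows standard lines \cite[Sec.~5.1]{Henry}.

Let $R<R_1<R'<1$, and let $\Pi_Z$ be the projection onto $Z$ along $Y$. Fix $m$ with $\|(T')^m-\Pi_Z\|\le R_1^m$. The translates $u^{\bf b}=u(\cdot+{\bf b})$ are fixed points of $T$ and are $C^1$ in ${\bf b}$. Given $v=u^{\bf b}+e$ with small ${\bf b}$ and $e$, define ${\bf b}'$ by ${\bf b}'\cdot\nabla u=\Pi_Ze$. Then $|{\bf b}'|\le C\|e\|$, and (\ref{strict}) gives
\[
\|T^mv-u^{{\bf b}+{\bf b}'}\|\le(R')^m\|e\| .
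\]
When this step is repeated, the shifts are dominated by a geometric series, so their sum stays small and converges. This proves (\ref{conv}).

Let $R>1$. A spectral point of modulus $R$ is an approximate eigenvalue. Taking the real or imaginary part of an approximate eigenvector, we find for each $m$ a real $w\in Y$ with $\|(T')^jw\|\le2R^j$ for $j\le m$, and $\|(T')^mw\|\ge R^m/2$. Take $u_0=u+\epsilon R^{-m}w$. We have $\|(T')^j\|\le CR_1^j$ with $R<R_1<R^{1+\nu}$. Summing the remainders in (\ref{strict}), we get by induction
\[
\|u_j-u-(T')^j(u_0-u)\|\le C(\epsilon R^{j-m})^{1+\nu},\qquad j\le m,
\]
for small $\epsilon$, with $C$ independent of $m$. Thus $\|u_m-u\|\le 3\epsilon$, and the distance from $u_m$ to $u+Z$ is at least a fixed multiple of $\epsilon$. The set of translates is tangent to $u+Z$, so the same holds for the distance to that set. Fixing $\epsilon$ and letting $m\to\infty$ proves divergence.

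Next we prove statement 2. By Assumption \ref{A1}(a), $L_1$ differs from a negative definite operator $L_-$ by an operator of finite rank. The operator $L_--\Lambda M:H^2\to L^2$ is invertible in a half-plane $\re\Lambda>-c$, $c>0$, and $\cL_A-M^{-1}L_-$ has finite rank. By the analytic Fredholm theorem, the points of $\Sigma$ in this half-plane are isolated eigenvalues. The equation $\cL_Aw=0$ means that $\Pi w\in Hu_\mu+Z$ for a constant $H$. Evaluation at $\x_0$ gives $HA'(\mu)=0$. So if $A'(\mu)\ne0$, the only solution in $S_0$ is $w=0$. If $A'(\mu)=0$, then $u_\mu\in Z\oplus\Pi S_0$, which gives a nonzero solution.

Lastly we prove statement 3. On $S_0$, the operator $\cL$ is symmetric in the inner product $\ip{M\cdot}{\cdot}$, and its quadratic form is $\ip{L_1w}{w}$. Let $\Lambda_1,\dots,\Lambda_m$ be its nonnegative eigenvalues. With respect to this form, $S$ is the orthogonal complement of $u_\mu$, and $\ip{L_1u_\mu}{u_\mu}=P'/2$. Hence $m=p(L_1)-1$ if $P'>0$, and $m=p(L_1)$ if $P'\le0$. A zero eigenvalue occurs only when $P'=0$. It is then simple, with eigenfunction $u_\mu$ chosen in $S_0$.

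Since $\cL_A-\cL$ has rank one, the Weinstein--Aronszajn formula \cite[Sec.~IV.6]{Kato} shows that the zeros on $[0,\infty)$ of the real analytic function
\[
D(\Lambda)=\Big\{1-A^{-1}\big[(\cL-\Lambda)^{-1}\cL u\big](\x_0)\Big\}\prod_{i=1}^m(\Lambda-\Lambda_i)
\]
are eigenvalues of $\cL_A$. If $P'\ne0$, the solution of $\cL w=\cL u$ in $S_0$ is $u-(2P/P')u_\mu$ modulo $Z$, so the expression in braces equals $2PA'/(AP')$ at $\Lambda=0$. If $P'=0$, it has a simple pole there, with residue $PA'/(A\ip{Mu_\mu}{u_\mu})$. In each case $D(0)$ has the sign of $-(-1)^{p(L_1)}A'$, which is negative. Since $D>0$ for large $\Lambda$, there is a positive eigenvalue, and $R>1$ for every $\Delta t$. $\Box$

\section{Connection between convergence and the acceleration operator}

The conditions on $p(L_1)$ and $P'(\mu)$ found in \cite{YL} do not involve $M$. We now determine when the AITEM(A.N.) also converges for all $M$. For $N=1$, let $\Gamma\in H^1$ solve $L_1\Gamma=\delta(x-x_0)$, and define
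\begin{equation}\label{G}
G=\begin{pmatrix}P'/2&A'/A&P\\ A'/A&\Gamma(x_0)/A^2&-1\\ P&-1&W\end{pmatrix},\qquad
W=\ip{L_1u}{u}=2\int u^4F_{u^2}\,dx .
\end{equation}

\begin{theorem}\label{T2}
\begin{enumerate}
\item Let $N=1$, $A'(\mu)\ne0$ and ${\rm rank}\,G\ge2$. If
\begin{equation}\label{count}
p(L_1)+p(-G)=2,
\end{equation}
then for every $M$ the AITEM(A.N.) converges when $\Delta t<\Delta t_{max}$. If (\ref{count}) fails, there is an $M$ for which it diverges for every $\Delta t$.
\item Let $N=2$ or $3$. For every wave satisfying Assumption \ref{A1}, there is an $M$ for which the method diverges for every $\Delta t$.
\end{enumerate}
\end{theorem}

\noi{\bf Proof} \ As in the stability theory of matrix products \cite{OS}, we examine the symmetric part of the operator. For real $w$, let
\[
Q(w)=\ip{L_1\Pi w}{w}=\ip{L_1w}{w}-\ell_1(w)\ell_2(w),
\]
where $\ell_1(w)=w(\x_0)/A$ and $\ell_2(w)=\ip{w}{L_1u}$. This form does not depend on $M$.

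Suppose first that $Q(w_0)>0$ for some $w_0\in S$. Starting from any $M$, put $M_t^{-1}=M^{-1}+t\ip{\cdot}{w_0}w_0$ with $t>0$. Then $M_t-M$ is bounded and has rank one, so $M_t$ is an acceleration operator. Since $M_t^{-1}u=M^{-1}u$, replacing $M$ by $M_t$ adds $t\ip{L_1\Pi\,\cdot}{w_0}w_0$ to $\cL_A$. After division by $t$, the resulting operator tends in norm, as $t\to\infty$, to a rank-one operator with the eigenvalue $Q(w_0)$. For large $t$ it therefore has an eigenvalue with positive real part, and the method diverges for every $\Delta t$.

For $N=2,3$, such a $w_0$ always exists. First, $\ell_2$ does not vanish on $S$. Otherwise $L_1u=(f_u-F)u$ would be a constant multiple of $u$. The constant would be zero because $f_u-F\to0$ as $u\to0$, and this contradicts $u\notin Z$. Take $w\in S$ with $\ell_2(w)=1$. There are smooth functions $\phi_k$ with $\phi_k(\x_0)=A$ which tend to zero in $H^1$. Let $\tilde\phi_k$ be their orthogonal projections onto $S$. Then $Q(w-t\tilde\phi_k)\to Q(w)+t$, which is positive for large $t$. This proves statement 2.

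For $N=1$, the form $Q$ is continuous on $H^1$, and we count its positive directions modulo $Z$. Consider the form
\[
\ip{L_1w}{w}+2t_0\ip{w}{u}+2t_1\ell_1(w)+2t_2\ell_2(w)+4t_1t_2
\]
in the variables $w\in H^1/Z$ and ${\bf t}=(t_0,t_1,t_2)$. With $\tilde w=w+t_0u_\mu+t_1\Gamma/A+t_2u$, it equals $\ip{L_1\tilde w}{\tilde w}-{\bf t}^TG{\bf t}$. It also equals
\[
Q(w)+2t_0\ip{w}{u}+\big(2t_1+\ell_2(w)\big)\big(2t_2+\ell_1(w)\big),
\]
which is the direct sum of $Q$ on $S/Z$ and two forms of signature $(1,1)$. Hence $Q$ has exactly $p(L_1)+p(-G)-2$ positive directions on $S/Z$, and its nullity there is $3-{\rm rank}\,G\le1$. If (\ref{count}) fails, then $Q$ takes positive values and the construction above applies.

If (\ref{count}) holds, then $Q\le0$ on $S$. Suppose $\cL_Aw=\Lambda w$ with $0\neq w\in S_0$ and $\re\Lambda\ge0$. Then
\[
\re\Lambda\,\ip{Mw}{w}=Q(\re w)+Q(\im w)\le0 .
\]
So $\re\Lambda=0$, and both $\re w$ and $\im w$ lie in the null space of $Q$. They are therefore proportional, which makes $\Lambda$ real and hence zero. Since $A'(\mu)\ne0$, this is excluded by Theorem \ref{T1}. Thus $\Sigma$ lies in $\re\Lambda<0$. $\Box$

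\medskip
Without a potential, condition (\ref{count}) becomes a single inequality.

\begin{corollary}\label{C1}
Let $N=1$ and $F=F(u^2)$. The AITEM(A.N.) converges for every $M$, at sufficiently small $\Delta t$, if and only if
\begin{equation}\label{slope}
\frac12P'(\mu)+2P\,\frac{A'(\mu)}{A}+W\Big(\frac{A'(\mu)}{A}\Big)^2\ge0 .
\end{equation}
Here $A'(\mu)>0$, so for focusing nonlinearities ($F_{u^2}\ge0$) this condition is strictly weaker than $P'(\mu)>0$. For Eq.~(\ref{power}) it reads $q\le4+4\sqrt2$.
\end{corollary}

\noi{\bf Proof} \ Take $x_0=0$. The wave is even, positive, and decreasing for $x>0$. Since $u'$ has one zero, $p(L_1)=1$. Also $\Gamma=|u'|/(2|u''(0)|)$, so $\Gamma(0)=0$ and $A'=\ip{\Gamma}{u}>0$. The upper left $2\times2$ block of $G$ thus has signature $(1,1)$. Hence ${\rm rank}\,G\ge2$, and $p(-G)=1$ exactly when $-\det G\ge0$. This is (\ref{slope}). For Eq.~(\ref{power}) with $\mu=1$, one has $A'/A=1/(2q)$, $P'/2=P(2-q)/(4q)$ and $W=4q(q+1)P/(q+2)$. The left side of (\ref{slope}) is then $P(16+8q-q^2)/(4q(q+2))$. $\Box$

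\section{Convergence to the ground states of power-law equations}

By Theorem \ref{T2}, a convergence proof in two or three dimensions has to use the specific form of $M$. In this section we treat Eq.~(\ref{power}) with $M=\mu-\nabla^2$.

We use the following known facts \cite{Kwong,CGNT}. For $\mu>0$, $q>0$ and $q(N-2)<2$, Eq.~(\ref{power}) has a unique positive radial solitary wave $u(r)$, called the ground state. It satisfies $u''(0)<0$ and $u'(r)<0$ for $r>0$. Both $u$ and $-u'$ are asymptotic to positive multiples of $r^{(1-N)/2}e^{-\sqrt\mu\,r}$. Moreover $p(L_1)=1$, and the kernel of $L_1$ is spanned by the derivatives $\partial u/\partial x_j$. Thus Assumption \ref{A1} holds with $\x_0=0$.

\begin{theorem}\label{T3}
Let $N\le3$, $q>0$ and $q(N-2)<2$. Let $u$ be the ground state of Eq.~(\ref{power}), and take $M=\mu-\nabla^2$. Then $\Sigma$ lies in $\re\Lambda<0$. Hence the AITEM(A.N.) converges for all $\Delta t<\Delta t_{max}$, whatever the sign of $P'(\mu)$. If in addition $q(N-1)\le1$, then $\Delta t_{max}>1$.
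\end{theorem}

The last statement covers all powers in one dimension. It also covers the two-dimensional cubic wave of \cite[Example 3]{YL}, for which $P'(\mu)=0$.

The proof requires several lemmas. We first reduce the spectral problem to a scalar equation, which is easy to analyze when $q(N-1)\le1$. For larger $q$, we bound the phases of its terms. The key step is an eigenvalue bound that holds for every ground state, although $u$ is not known explicitly.

By scaling, we take $\mu=1$. Define
\[
d=2+\frac2q,\qquad a=1-\frac Nd,\qquad V=(2q+1)u^{2q},\qquad K=M^{-1}V .
\]
The condition $q(N-2)<2$ means $d>N$, and $q(N-1)\le1$ means $d\ge2N$. The operator $K=1+M^{-1}L_1$ is compact, positive and self-adjoint in the inner product $\ip{M\cdot}{\cdot}$. Since $Mu=u^{2q+1}$, we have $Ku=(2q+1)u$. By the facts above, all eigenvalues of $K$ other than those of $u$ and $Z$ lie in $(0,1)$. Denote its radial eigenvalues (even ones, if $N=1$) by
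\[
\sigma_0=2q+1>1>\sigma_1>\sigma_2>\dots>0,
\]
and the $M$-orthonormal eigenfunctions by $\psi_j$. Put $\delta_j=1-\sigma_j$ and $\gamma_j=\ip{\psi_j}{u}^2/P$. Below, $z$ always stands for $1/(1+\Lambda)$. Note that $\re\Lambda\ge0$ implies $|z|\le1$.

\begin{lemma}\label{Lchi}
The function $g=M^{-1}u-au$ is $M$-orthogonal to $u$. For $|z|\le1$, let $v=-\sum_{k\ge0}z^{k+1}K^kg$. Then every $\Lambda\in\Sigma$ with $|z|\le1$ is a zero of
\begin{equation}\label{chi}
\chi(\Lambda)=a+\frac{2q\,v(0)}{A}+\sum_{j\ge1}\frac{\gamma_j\Lambda}{\Lambda+\delta_j}.
\end{equation}
Moreover,
\begin{equation}\label{sumrules}
\frac{2q\,v(0)}{A}\Big|_{\Lambda=0}=1-a,\qquad \sum_{j\ge1}\frac{\gamma_j}{\delta_j}=\frac{N}{2d}.
\end{equation}
\end{lemma}

\noi{\bf Proof:} \ We have $u_\mu=u/(2q)+ru'/2$ and $L_1u=2qu^{2q+1}$. Integration by parts gives $P=\ip{u_\mu}{L_1u}=a\int u^{2q+2}d\x$, that is, $\ip{Mg}{u}=0$. So the series for $v$ converges in $H^2$, and $v$ is the unique radial solution of $(K-1-\Lambda)v=g$ that is $M$-orthogonal to $u$. Expanding in the $\psi_j$, we get
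\[
\ip{v}{u}=-P\sum_{j\ge1}\frac{\gamma_j}{\Lambda+\delta_j}.
\]
At $\Lambda=0$ we have $v=u_\mu-au/(2q)$. Together with $\ip{ru'}{u}=-NP/2$, this yields (\ref{sumrules}).

Since $1+\cL_A$ is compact, every $\Lambda\in\Sigma$ other than $-1$ is an eigenvalue. The operator $\cL_A$ commutes with spherical averaging, and it equals $K-1$ on functions with zero spherical averages. Such functions in $S_0$ contribute only eigenvalues in $(-1,0)$. So for $|z|\le1$ the eigenfunction $w$ is radial. Write $w=\phi-\ip{\phi}{u}u/P$ with $\ip{M\phi}{u}=0$. Then $\Pi w=\phi-\phi(0)u/A$, and $\cL_Aw=(K-1)\Pi w-H(g+au)$ for a constant $H$. The equation $\cL_Aw=\Lambda w$ splits into
\begin{equation}\label{split}
(K-1-\Lambda)\phi=Hg,\qquad Ha+\frac{2q\,\phi(0)}{A}-\frac{\Lambda\ip{\phi}{u}}{P}=0 .
\end{equation}
The first equation gives $\phi=Hv$, so $H\ne0$. The second gives $\chi(\Lambda)=0$. $\Box$

\begin{lemma}\label{Lpos}
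We have $\chi(\Lambda)>0$ for real $\Lambda\ge0$. If $d\ge2N$, then $\re\chi>0$ whenever $|z|\le1$.
\end{lemma}

\noi{\bf Proof:} \ Let $h\in L^2$ be radial and continuous, with $h/u^{2q+1}$ nondecreasing in $r$. We claim that $(M^{-1}h)/u$ is nondecreasing. If not, there are $\beta$ and $r_1<r_*<r_2$ such that $\phi=M^{-1}h-\beta u$ satisfies $\phi(r_1)>\phi(r_*)=0>\phi(r_2)$. Then $\phi$ has a positive maximum in $r<r_*$ and a negative minimum in $r>r_*$. The function $M\phi=h-\beta u^{2q+1}$ is positive at the first point and negative at the second, which is a contradiction.

Taking $h=u$ and then $h=VK^kg$, we find by induction that $(K^kg)/u$ is nondecreasing for every $k\ge0$. Since $\ip{K^kg}{u^{2q+1}}=0$, it follows that $(K^kg)(0)\le0$. Thus $2qv(0)/A$ is a power series in $z$ with nonnegative coefficients, and by (\ref{sumrules}) their sum is $1-a$. This proves the first statement.

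If $d\ge2N$, then $a\ge1-a$, so the sum of the first two terms of (\ref{chi}) has nonnegative real part. Also, $\Lambda/(\Lambda+\delta_j)=(1-z)/(1-\sigma_jz)$ has positive real part for $|z|\le1$, $z\ne1$. The $\gamma_j$ are not all zero, and $\chi(0)=1$. The second statement follows. $\Box$

\medskip
From now on, $N=2$ or $3$, $\re\Lambda\ge0$ and $\im\Lambda>0$. We rewrite (\ref{chi}) as
\begin{equation}\label{EB}
\Big(1-\frac{\Lambda}{2q}\Big)\chi=\cE+\Lambda\cB,
\end{equation}
where
\[
\cE=a+(2q-\Lambda)\frac{v(0)}{A},\qquad
\cB=\Big(1-\frac{\Lambda}{2q}\Big)\sum_{j\ge1}\frac{\gamma_j}{\Lambda+\delta_j}-\frac{a}{2q}.
\]
The next lemma locates $\cE$ in terms of the eigenvalues alone.

\begin{lemma}\label{Lphase}
Let $\Theta=\sum_{j\ge1}\arg(1-z\sigma_j)$. If $\Theta<\pi$, then $\cE$ lies in the closed sector $-\Theta\le\arg\cE\le0$.
\end{lemma}

\noi{\bf Proof:} \ Let $\psi(r;z)$ be the radial solution of $(M-zV)\psi=0$ on $r>0$ with $\psi/u\to1$ as $r\to\infty$. Define
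\[
\eta=\psi/u,\qquad m(r;z)=\int_r^\infty u^{2q+1}\psi\,t^{N-1}dt,\qquad s=(2q+1)z-1=z(2q-\Lambda).
\]
Integrating the derivative of the Wronskian of $u$ and $\psi$, we obtain
\begin{equation}\label{sys}
r^{N-1}u^2\eta'=sm,\qquad m'=-r^{N-1}u^{2q+2}\eta .
\end{equation}
Near the origin, $\psi$ is $O(|\ln r|)$ for $N=2$ and $O(1/r)$ for $N=3$. Hence $r^{N-1}\psi'\to s\,m(0;z)/A$ as $r\to0$.

The Jost--Pais formula \cite{JP,GM} states that this limit, divided by its value at $z=0$, is the Fredholm determinant $\prod_{j\ge0}(1-z\sigma_j)$. We recall the reason. The radial kernel of $M^{-1}$ is $\varphi_0(r_<)\varphi_\infty(r_>)$, where $\varphi_0$ and $\varphi_\infty$ are the regular and decaying solutions of $M\varphi=0$. For $r_1<\dots<r_k$, the determinant of this kernel equals
\[
\varphi_0(r_1)\varphi_\infty(r_k)\prod_{i<k}\big[\varphi_0(r_{i+1})\varphi_\infty(r_i)-\varphi_0(r_i)\varphi_\infty(r_{i+1})\big].
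\]
So the Fredholm series agrees term by term with the Volterra series for the normalized Wronskian of $\varphi_0$ and $\psi$ at the origin. Both series converge, since $\sum\sigma_j=\int V\varphi_0\varphi_\infty r^{N-1}dr<\infty$. Cancelling the factor $1-z\sigma_0=-s$, we get
\begin{equation}\label{JP}
m(0;z)=m(0;0)\prod_{j\ge1}(1-z\sigma_j).
\end{equation}

Since $\im s<0$, Eqs.~(\ref{sys}) give
\[
\im(\eta\bar m)(r)=-\im s\int_r^\infty\frac{|m|^2}{t^{N-1}u^2}\,dt>0 .
\]
Hence $m\ne0$, and $(\arg m)'=-r^{N-1}u^{2q+2}\,\im(\eta\bar m)/|m|^2<0$. Choose the branch with $\arg m\to0$ as $r\to\infty$. The ratio $m(r;\xi z)/m(r;0)$ is continuous and nonzero for $r\in[0,\infty]$ and $\xi\in[0,1]$. It equals one when $r=\infty$ or $\xi=0$, and $m(r;0)>0$. So (\ref{JP}) gives $\arg m(0;z)=\Theta$ on this branch. Therefore
\begin{equation}\label{sector}
-\Theta\le\arg\frac{m(r;z)}{m(0;z)}\le0 .
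\end{equation}

Now let $e=v+au/(2q-\Lambda)$. Then $(M-zV)e=-zu$ and $\cE=(2q-\Lambda)e(0)/A$. Green's identity for $e$ and $\psi$ gives
\[
z\int_0^\infty u\psi\,r^{N-1}dr=\frac{s\,m(0;z)\,e(0)}{A}.
\]
Since $u\psi r^{N-1}=-u^{-2q}m'$, integration by parts yields
\[
\cE=A^{-2q}+\int_0^\infty(u^{-2q})'\,\frac{m(r;z)}{m(0;z)}\,dr .
\]
Here $(u^{-2q})'>0$, and the sector (\ref{sector}) is convex. The lemma is proved. $\Box$

\medskip
To estimate $\Theta$, we need upper bounds for all the $\sigma_j$. They come from the following property of the ground state.

\begin{lemma}\label{Lcurv}
Let $\kappa=(N-1)/(d-1)$, $\theta=\int_0^ru^q\,dt$ and $\rho=r^\kappa u^q$. Then
\begin{equation}\label{CD}
\frac{d^2\rho}{d\theta^2}+\frac{2q}{d}\,\rho<0\qquad\mbox{for } r>0 .
\end{equation}
\end{lemma}

In geometric terms, the weight $\rho^{d-1}d\theta$ satisfies the curvature-dimension condition of a $d$-dimensional sphere. Conformal changes of this kind are familiar for Sobolev inequalities whose extremals are explicit \cite{BGL,DGZ}. Here the inequality must be derived from the differential equation.

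\noi{\bf Proof:} \ The function $y=u^{-q}$ satisfies
\begin{equation}\label{yeq}
y\nabla^2y=\frac d2\,y'^2+q(1-y^2).
\end{equation}
We show that $E_1=y''-y'/r$ and $E_2=y''-\kappa y'/r-q^2y$ are positive for $r>0$.

Consider the function of Pohozaev type
\[
J=\frac{r^Nu^2E_1}{qy}=r^N\big[(1+q)u'^2+u^{2q+2}-u^2\big]+Nr^{N-1}uu' .
\]
It tends to zero at $r=0$ and $r=\infty$. Differentiation gives
\[
J'=q\,r^Nu|u'|\,\big[(d-N)\beta-2\big],\qquad \beta\equiv\frac{|u'|}{ru}=\frac{y'}{qry}.
\]
If $J\le0$ somewhere, then $J$ has a nonpositive minimum at a point $r_*>0$. At this point the bracket vanishes and $E_1\le0$, so $q\beta'=E_1/(ry)-y'^2/(ry^2)<0$. Since $d>N$, this gives $J''(r_*)<0$, which is impossible. Hence $E_1>0$.

Next we differentiate (\ref{yeq}). Using $(d-1)q^2=q^2+2q$, we find
\[
y(\nabla^2y)'=y'\big[(d-1)E_2+q^2y\big].
\]
Since $E_2=\nabla^2y-q^2y-d\kappa y'/r$ and $(y'/r)'=E_1/r$, it follows that
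\[
\big(y^{1-d}E_2\big)'=-d\kappa\,y^{1-d}E_1/r<0 .
\]
At infinity $E_2=O(y)$, so $y^{1-d}E_2\to0$ because $d>2$. Hence $E_2>0$.

Finally, $\partial_\theta=y\,\partial_r$ and $\rho=r^\kappa/y$. Eliminating $y'^2$ by (\ref{yeq}), we obtain
\begin{align*}
-\frac{\rho_{\theta\theta}}{\rho}&=\kappa(1-\kappa)\frac{y^2}{r^2}+\frac{\kappa yy'}{r}+yy''-y'^2\\
&=\kappa(1-\kappa)\frac{y^2}{r^2}+\Big(1-\frac2d\Big)yE_2+\frac{2q}{d}.
\end{align*}
As $0<\kappa<1$, this proves (\ref{CD}). $\Box$

\begin{lemma}\label{Ltrace}
The radial eigenvalues satisfy
\begin{equation}\label{trace}
\sum_{j\ge2}\frac{\sigma_j}{\delta_j}\le\tau\equiv\frac{d+2}{4}\,h(d),\qquad h(d)\equiv\sum_{j\ge2}\frac{d}{(j-1)(j+d)} .
\end{equation}
\end{lemma}

\noi{\bf Proof:} \ We combine the one-dimensional case of the L\'evy--Gromov argument with E.~Milman's observation \cite{Milman} that a measure-preserving contraction compares entire spectra.

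Let $\varpi(\theta)$ be the probability density proportional to $\rho^{d-1}$. Then $\varpi\,d\theta$ is proportional to $u^{2q+2}r^{N-1}dr$. In view of the identity
\[
\ip{M(u\eta)}{u\eta}=\int\big(u^2|\nabla\eta|^2+u^{2q+2}\eta^2\big)\,d\x ,
\]
the functions $\eta_j=\psi_j/u$ are orthogonal for both forms $\int\eta_\theta^2\varpi\,d\theta$ and $\int\eta^2\varpi\,d\theta$. The quotient of these forms at $\eta_j$ is $s_j=(2q+1)/\sigma_j-1$.

Put $k^2=2q/d$, and let $\varpi_*(t)$ be the probability density proportional to $\sin^{d-1}kt$ on $(0,\pi/k)$. Let $\Phi$ and $\Phi_*$ be the distribution functions of $\varpi$ and $\varpi_*$. Since $\varpi_*$ is log-concave, $I=\varpi_*\circ\Phi_*^{-1}$ is concave, with $I(0)=I(1)=0$.

Fix $\theta_0$, and choose $t_0\in(0,\pi/k)$ so that a positive multiple of $\sin k(\theta-\theta_0+t_0)$ is tangent to $\rho$ at $\theta_0$. By (\ref{CD}) and Sturm comparison, $\rho$ lies below this arch of the sine. Thus $\varpi(\theta)\le C\varpi_*(\theta-\theta_0+t_0)$ for a constant $C$, with equality at $\theta_0$. Writing $\xi=\Phi(\theta_0)$ and $\xi_*=\Phi_*(t_0)$, we get $\xi\le C\xi_*$ and $1-\xi\le C(1-\xi_*)$. Concavity of $I$ then gives
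\[
\varpi(\theta_0)=CI(\xi_*)\ge\max\Big(\frac{\xi}{\xi_*},\frac{1-\xi}{1-\xi_*}\Big)I(\xi_*)\ge I(\xi).
\]
So the map $\Phi^{-1}\circ\Phi_*$, which carries $\varpi_*$ to $\varpi$, has derivative at most one.

Composing $\eta_0,\dots,\eta_j$ with this map gives a $(j+1)$-dimensional space on which the Rayleigh quotient for $\varpi_*$ is at most $s_j$. The eigenfunctions for $\varpi_*$ are the Gegenbauer polynomials in $\cos kt$, with eigenvalues $k^2j(j+d-1)$. By the min-max principle, $s_j\ge2q\,j(j+d-1)/d$. Hence, for $j\ge2$,
\[
\frac{\sigma_j}{\delta_j}=\frac{2q+1}{s_j-2q}\le\frac{2q+1}{2q}\cdot\frac{d}{(j-1)(j+d)} .
\]
Since $(2q+1)/(2q)=(d+2)/4$, the lemma follows. $\Box$

\medskip
The last lemma collects two elementary inequalities. Define
\[
\lambda=\frac{(d-N)(d-2)}{2N},\qquad\mbox{and}\qquad b=\frac{1/(2q)+\lambda}{1-\lambda}\quad\mbox{if }\lambda<1 .
\]
Note that $\lambda>0$, and that $\lambda<1$ exactly when $d<N+2$, which is the case $P'(\mu)<0$.

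\begin{lemma}\label{Lelem}
Let $N=2$ or $3$, $N<d<2N$, and $\omega\ge0$. Then
\begin{equation}\label{el1}
\frac{\tau\omega}{1+\omega^2}-\arctan\omega\le1.55<\frac\pi2 .
\end{equation}
If $\lambda<1$, then also
\begin{equation}\label{el2}
\frac{\tau\omega}{1+\omega^2}\le2\arctan\omega+\arctan(b\omega).
\end{equation}
\end{lemma}

\noi{\bf Proof:} \ The function $h$ is increasing and concave, with $h(3)=25/16$, $h(5)=49/24$ and $h(6)=1089/490$. Since $d<6$, we have $\tau<9/2$. With $\tau$ replaced by $9/2$, the maximum of the left side of (\ref{el1}) is $\frac12[\sqrt{77}/2-\arccos(2/9)]<\frac12(4.4-1.3)$. This proves (\ref{el1}).

Let $\lambda<1$. Then $d<5$, so $\tau<4$. We claim that $\tau\le2+b$. Since $1+b=(d+2)/(4(1-\lambda))$, this is equivalent to
\begin{equation}\label{hd}
h(d)\le\frac{4}{d+2}+\frac1{1-\lambda}.
\end{equation}
For $d\le3$, the left side is at most $25/16$ and the right side is at least $9/5$. For $d=3+x$ with $x>0$, we use
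\[
h'(3)=\sum_{j\ge2}\frac{j}{(j-1)(j+3)^2}\le\sum_{j\ge2}\frac1{(j+1)(j+2)}=\frac13 ,
\]
which gives $h(d)\le25/16+x/3$. In both dimensions $\lambda\ge x(1+x)/6$. So the right side of (\ref{hd}) is at least $4/5-4x/25+1+\lambda\ge9/5+x^2/6$. The difference of the two bounds is $(x-1)^2/6+17/240>0$, and the claim is proved.

Now let $B=\max(\tau-2,0)$, so that $B\le\min(b,2)$. The function
\[
2\arctan\omega+\arctan(B\omega)-\frac{(2+B)\omega}{1+\omega^2}
\]
vanishes at $\omega=0$. Its derivative is
\[
\frac{\omega^2\big[4+3B-B^3+(B+4B^2+B^3)\omega^2\big]}{(1+\omega^2)^2(1+B^2\omega^2)},
\]
which is nonnegative for $0\le B\le2$. This gives (\ref{el2}). $\Box$

\medskip
We can now prove the main theorem.

\noi{\bf Proof of Theorem \ref{T3}:} \ If $d\ge2N$, Lemmas \ref{Lchi} and \ref{Lpos} show that $\Sigma$ lies in the disk $|1+\Lambda|<1$. Hence $\Delta t_{max}>1$. This case includes all $q$ when $N=1$.

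Let $N=2$ or $3$ and $N<d<2N$. By Lemmas \ref{Lchi} and \ref{Lpos}, Eq.~(\ref{EB}) and complex conjugation, it suffices to show that $\Lambda\cB\ne-\cE$ when $\re\Lambda\ge0$ and $\im\Lambda>0$. We do so by comparing phases.

We begin with $\cE$. Since $\arg(1-z\sigma_j)=\arg(\Lambda+\delta_j)-\arg(\Lambda+1)$ and $\delta_1>0$, we have
\[
\Theta<\Theta_1\equiv\arg\Lambda-\arg(\Lambda+1)+\sum_{j\ge2}\big[\arg(\Lambda+\delta_j)-\arg(\Lambda+1)\big].
\]
The function $\Theta_1$ is bounded and harmonic in the open first quadrant, continuous up to its boundary except at $\Lambda=0$, and zero on the positive real axis. By concavity of the arctangent,
\[
\arctan\frac{\omega}{\delta_j}-\arctan\omega\le\frac{\sigma_j}{\delta_j}\,\frac{\omega}{1+\omega^2}.
\]
So Lemma \ref{Ltrace} gives, for $\omega>0$,
\begin{equation}\label{Th1}
\Theta_1(i\omega)\le\frac\pi2-\arctan\omega+\frac{\tau\omega}{1+\omega^2}.
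\end{equation}
By (\ref{el1}) and the maximum principle, $\Theta_1<\pi$ throughout the quadrant. Lemma \ref{Lphase} then places $-\cE$ in the closed sector $\pi-\Theta\le\arg\le\pi$. It remains to prove that $\cB\ne0$ and
\begin{equation}\label{goal}
-\pi<\arg\Lambda+\arg\cB<\pi-\Theta .
\end{equation}

By the second identity in (\ref{sumrules}), $a/(2q)=\lambda\sum_{j\ge1}\gamma_j/\delta_j$. Therefore
\[
\cB=\sum_{j\ge1}\frac{\gamma_j}{\delta_j}\,B_j,\qquad
B_j=\Big(1+\frac{\delta_j}{2q}\Big)\frac{\delta_j}{\Lambda+\delta_j}-\frac{\delta_j}{2q}-\lambda .
\]
Each $B_j$ has negative imaginary part. Hence $\cB\ne0$ and $\arg\cB\in(-\pi,0)$, which gives the left inequality in (\ref{goal}).

If $\lambda\ge1$, then $\re B_j\le1-\lambda\le0$. Thus $\arg\Lambda+\arg\cB\le0$, and (\ref{goal}) holds.

If $\lambda<1$, we write
\[
B_j=(1-\lambda)\,\frac{1-b_j\Lambda}{1+\Lambda/\delta_j},\qquad b_j=\frac{1/(2q)+\lambda/\delta_j}{1-\lambda}.
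\]
Since $0<\delta_j<1$, we have $b_j\ge b$, and so $\arg B_j\le\arg(1-b\Lambda)-\arg(1+\Lambda)$. The same bound holds for $\arg\cB$, because all $B_j$ lie in the lower half-plane. Hence
\[
\Theta+\arg\Lambda+\arg\cB<\Theta_2\equiv\Theta_1+\arg\Lambda-\arg(1+\Lambda)+\arg(1-b\Lambda).
\]
The function $\Theta_2$ is bounded and harmonic in the open quadrant, and continuous up to the boundary except at $0$ and $1/b$. On the positive real axis it equals $0$ or $-\pi$. On the imaginary axis, (\ref{Th1}) and (\ref{el2}) give
\[
\Theta_2(i\omega)\le\pi-2\arctan\omega-\arctan(b\omega)+\frac{\tau\omega}{1+\omega^2}\le\pi .
\]
By the maximum principle, $\Theta_2\le\pi$ throughout the quadrant, and (\ref{goal}) holds in this case too.

Thus $\Sigma$ lies in $\re\Lambda<0$, and Theorem \ref{T1} completes the proof. $\Box$

\noi{\bf Note 1} \ When $A$ is prescribed, $\mu$ is not known in advance. One may then use $M=\mu_{n-1}-\nabla^2$ at step $n$, which turns (\ref{AN}) into a map of the pair $(u_n,\mu_{n-1})$. At $u_n=u$, this map returns $(u,\mu)$ for every positive value of the second argument. Its linearization is therefore block triangular, with diagonal blocks $T'$ and $0$. The convergence proof of Theorem \ref{T1} applies unchanged, so this variant converges from initial pairs near $(u,\mu)$, with the same factor $R$.

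\section{Examples comparing the two normalizations}

Our first example proves, for the cubic soliton, the advantage in speed that was observed for other waves in \cite{YL}. The decimals below are rounded values of closed-form constants.

\noi{\bf Example 1} \ Take $N=q=\mu=1$, $u=\sqrt2\,{\rm sech}\,x$ and $M=1-\partial_{xx}$. We show that the AITEM(A.N.) with $\Delta t=1$ has $R<2/5$. In comparison, the standard Petviashvili method has the factor $1/2$, and the AITEM has a factor above $1/2$ for every $\Delta t$.

The eigenfunctions of $K$ are ${\rm sech}\,x\;{\mathcal P}_m'(\tanh x)$, where ${\mathcal P}_m$, $m\ge1$, are the Legendre polynomials. The eigenvalues are $6/(m(m+1))$. The largest one below $1$ is $1/2$, and this is the factor of the Petviashvili method \cite{PS}. The even eigenfunctions have $m=2j+1$ and
\[
\gamma_j=\frac1{m^2}-\frac1{(m+1)^2},\qquad \frac{2\ip{\psi_j}{u}\psi_j(0)}{A}=2\gamma_j{\mathcal P}_m'(0).
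\]

Write $\sigma=1+\Lambda$. The roots of $\sum_{j\ge0}\gamma_j/(\sigma_j-\sigma)$ give eigenvalues of the AITEM \cite{YL}. This sum increases from $-\infty$ to $+\infty$ on $(1/2,3)$. At $\sigma=2/3$ it is less than its first four terms, which add up to $9/28-7/24-11/420-45/5264<0$. So $\cL$ has an eigenvalue $\Lambda>-1/3$. Since $-1$ is also in its spectrum, the factor of the AITEM exceeds $1/2$ for every $\Delta t$.

For the AITEM(A.N.), odd eigenfunctions in $S_0$ have $0<\sigma\le3/10$. For even ones, Eq.~(\ref{chi}) becomes
\[
\chi=\frac{\pi^2}{12}-\sum_{j\ge1}\frac{\epsilon_j}{\sigma-\sigma_j},\qquad \epsilon_j=\gamma_j\big[1-\sigma_j+2{\mathcal P}_m'(0)\big],
\]
with $\epsilon_1=-35/288$ and $\epsilon_2=1001/18000$. At $\sigma=1/2$, Eqs.~(\ref{split}) force $H=0$ and then $\phi=0$, because $\gamma_1\epsilon_1\ne0$. All other eigenvalues with $|\sigma|\ge2/5$ are zeros of $\chi$.

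Since $|{\mathcal P}_m'(0)|\le\sqrt m$ and $\gamma_j\le2/(m^2(m+3/2))$, we have $|\epsilon_j|\le4.2\,m^{-5/2}$. By convexity, $\sum_{j\ge3}|\epsilon_j|\le2.1\int_6^\infty m^{-5/2}dm<0.096$. As $\sigma_3=3/28$, the terms with $j\ge3$ contribute less than $1/3$ in modulus for $|\sigma|\ge2/5$. The remaining terms add up to
\[
\chi_2=\frac{\pi^2}{12}\cdot\frac{\sigma^2-c_1\sigma+c_2}{(\sigma-1/2)(\sigma-1/5)},\qquad c_1\approx0.61985,\quad c_2\approx0.10426 .
\]
The zeros of $\chi_2$ are complex conjugate, with modulus $\sqrt{c_2}<2/5$. On the circle $|\sigma|=2/5$, with $t=1-\cos\arg\sigma$, we have
\[
\Big|\frac{12\chi_2}{\pi^2}\Big|^2\ge\frac{0.0016-0.016\,t+0.41\,t^2}{0.0025+0.11\,t+0.4\,t^2}>\frac16 ,
\]
so $|\chi_2|>1/3$ there. Outside this circle, $\chi$ and $\chi_2$ have the same single pole and the same value at infinity. By Rouch\'e's theorem, $\chi$ has no zeros in $|\sigma|\ge2/5$. Hence $R<2/5$.

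\medskip
The second example shows that Theorem \ref{T3} cannot hold for all nonlinearities, even among stable waves.

\noi{\bf Example 2} \ Consider the cubic-quintic equation
\[
\nabla^2u+u^3-u^5=\mu u,\qquad N=2\mbox{ or }3,\qquad \mu=\frac3{16}-\epsilon,
\]
with small $\epsilon>0$. Let $u_+$ be the largest root of $u^2-u^4=\mu$. We use the following results of Lewin and Rota Nodari \cite[Theorems 2 and 4]{LR}. There is a unique positive radial wave. It is decreasing, satisfies Assumption \ref{A1}(a), and has $A<u_+<1$. As $\epsilon\to0$, one has $A\to\sqrt3/2$ and $P'(\mu)>0$, and the radius at which $u=3/5$ is asymptotic to a positive multiple of $1/\epsilon$. This wave solves a minimization problem with one constraint \cite{BL,BGK}, so $p(L_1)\le1$, and $P'(\mu)>0$ forces $p(L_1)=1$. Hence it is stable and meets the convergence conditions of \cite{YL} for the AITEM.

In the region $u\ge3/5$, the function $w=u_+-u>0$ satisfies $\nabla^2w\ge k^2w$, with $k>0$ independent of $\epsilon$. In particular, the peak is nondegenerate. By Sturm comparison, $w(r)/w(0)$ is bounded below by the regular radial solution of $\nabla^2\varphi=k^2\varphi$ with $\varphi(0)=1$, which grows exponentially. Since $w<1$, the difference $w(0)=u_+-A$ is exponentially small in $1/\epsilon$. On the other hand, $u_+-\sqrt3/2$ is positive and of order $\epsilon$. So $A$ approaches $\sqrt3/2$ from above, and $A'(\mu)<0$ on intervals of $\mu$ that come arbitrarily close to $3/16$. By Theorem \ref{T1}, the AITEM(A.N.) diverges at these stable waves for every $M$ and every $\Delta t$.

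\section{Summary}

We have derived convergence conditions for the accelerated imaginary-time evolution method with amplitude normalization. With $M=\mu-\nabla^2$, this method converges locally to every ground state of the power-law equation in dimensions one to three, including the critical and unstable ones that the power-normalized theory excludes. For general equations, it diverges whenever $(-1)^{p(L_1)}A'(\mu)>0$, and this can happen at stable waves. In one dimension, convergence for all acceleration operators is decided by the count (\ref{count}), or by the inequality (\ref{slope}) when there is no potential. In two and three dimensions, some acceleration operator always causes divergence. We have not treated dimensions $N\ge4$, the ground states of Theorem \ref{T3} with $M=c-\nabla^2$ and arbitrary $c$ (beyond Corollary \ref{C1}), or initial functions far from the wave.

\begin{thebibliography}{99}

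\bibitem{GP} J. J. Garc\'{\i}a-Ripoll and V. M. P\'erez-Garc\'{\i}a, Optimizing Schr\"odinger functionals using Sobolev gradients: applications to quantum mechanics and nonlinear optics, SIAM J. Sci. Comput. 23 (2001).

\bibitem{BD} W. Bao and Q. Du, Computing the ground state solution of Bose--Einstein condensates by a normalized gradient flow, SIAM J. Sci. Comput. 25 (2004).

\bibitem{YL} J. Yang and T. I. Lakoba, Accelerated imaginary-time evolution methods for the computation of solitary waves, Stud. Appl. Math. 120 (2008), 265--292; arXiv:0711.3434.

\bibitem{L11} T. I. Lakoba, Convergence conditions for iterative methods seeking multi-component solitary waves with prescribed quadratic conserved quantities, Math. Comput. Simulation 81 (2011); arXiv:0909.4752.

\bibitem{FJ} E. Faou and T. J\'ez\'equel, Convergence of a normalized gradient algorithm for computing ground states, IMA J. Numer. Anal. 38 (2018); arXiv:1603.02658.

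\bibitem{HP} P. Henning and D. Peterseim, Sobolev gradient flow for the Gross--Pitaevskii eigenvalue problem: global convergence and computational efficiency, SIAM J. Numer. Anal. 58 (2020); arXiv:1812.00835.

\bibitem{FHT} Z. Feng, P. Henning and Q. Tang, Structure and symmetry of the Gross--Pitaevskii ground-state manifold, arXiv:2603.28174 (2026).

\bibitem{PS} D. E. Pelinovsky and Yu. A. Stepanyants, Convergence of Petviashvili's iteration method for numerical approximation of stationary solutions of nonlinear wave equations, SIAM J. Numer. Anal. 42 (2004).

\bibitem{YL07} J. Yang and T. I. Lakoba, Universally-convergent squared-operator iteration methods for solitary waves in general nonlinear wave equations, Stud. Appl. Math. 118 (2007).

\bibitem{LWZ} W. Liu, T. Wang and X. Zhao, Convergence analysis of $L^{p+1}$-normalized gradient flow for action ground state of nonlinear Schr\"odinger equation, arXiv:2602.20820 (2026).

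\bibitem{Henry} D. Henry, {\em Geometric Theory of Semilinear Parabolic Equations}, Springer, 1981.

\bibitem{Kato} T. Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{OS} A. Ostrowski and H. Schneider, Some theorems on the inertia of general matrices, J. Math. Anal. Appl. 4 (1962).

\bibitem{Kwong} M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in ${\mathbb R}^n$, Arch. Rational Mech. Anal. 105 (1989).

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, Spectra of linearized operators for NLS solitary waves, SIAM J. Math. Anal. 39 (2007).

\bibitem{JP} R. Jost and A. Pais, On the scattering of a particle by a static potential, Phys. Rev. 82 (1951).

\bibitem{GM} F. Gesztesy and K. A. Makarov, (Modified) Fredholm determinants for operators with matrix-valued semi-separable integral kernels revisited, Integral Equations Operator Theory 47 (2003); arXiv:math/0312267.

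\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, {\em Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{DGZ} L. Dupaigne, I. Gentil and S. Zugmeyer, A conformal geometric point of view on the Caffarelli--Kohn--Nirenberg inequality, arXiv:2111.15383.

\bibitem{Milman} E. Milman, Spectral estimates, contractions and hypercontractivity, J. Spectr. Theory 8 (2018); arXiv:1508.00606.

\bibitem{LR} M. Lewin and S. Rota Nodari, The double-power nonlinear Schr\"odinger equation and its generalizations: uniqueness, non-degeneracy and applications, Calc. Var. Partial Differential Equations 59 (2020); arXiv:2006.02809.

\bibitem{BL} H. Berestycki and P.-L. Lions, Nonlinear scalar field equations, I. Existence of a ground state, Arch. Rational Mech. Anal. 82 (1983).

\bibitem{BGK} H. Berestycki, T. Gallou\"et and O. Kavian, \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan, C. R. Acad. Sci. Paris S\'er. I 297 (1983).

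\end{thebibliography}

\end{document}
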